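\documentclass[10pt]{amsart}
\usepackage{amssymb,amsfonts,amsmath,amsthm}
\usepackage{tikz}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\dd}{\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}
\title[The zig-zag conjecture]{An elementary proof of the zig-zag conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Brown and Schnetz proved that the period of the zig-zag graph with $n$ loops is an explicit rational multiple of $\zeta(2n-3)$, as Broadhurst and Kreimer had conjectured. We give a short, self-contained proof of their theorem. The star-triangle relation turns the period into a chain of identical integrations, and this chain separates in elliptic coordinates. The zeta value then comes from a Fourier sine series, and its coefficient from counting Dyck words. Neither polylogarithms, nor multiple zeta values, nor harmonic analysis on the conformal group are needed.
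\end{abstract}
\maketitle

\section{Introduction}

The formula for the periods of the zig-zag graphs was found numerically by Broadhurst and Kreimer \cite{BK} in 1995 and proved by Brown and Schnetz \cite{BS} in 2012. A second derivation was given ten years later by Derkachov, Isaev and Shumilov \cite{DIS1,DIS2}. In this paper we deduce the formula from the parametric definition of the period by Gaussian integration, two changes of coordinates and the orthogonality of the functions $\sin k\theta$.

\subsection{Statement of the theorem}
Let $n\geq 3$. The zig-zag graph $Z_n$ has vertices $v_0,\ldots,v_n$ and the $2n$ edges
$$
v_{i-1}v_i\quad(1\leq i\leq n)\ ,\qquad v_{i-1}v_{i+1}\quad (1\leq i\leq n-1)\ ,\qquad v_0v_n\ .
$$
We call $v_0v_n$ the closing edge and give it the number $2n$. Here is $Z_5$, with its faces labelled for later use.

\begin{center}
\begin{tikzpicture}[scale=1.05]
\foreach \i in {0,2,4} {\coordinate (v\i) at (0.8*\i,1.2);}
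\foreach \i in {1,3,5} {\coordinate (v\i) at (0.8*\i,0);}
\foreach \i in {0,...,5} {\fill (v\i) circle (2pt);}
\draw (v0)--(v1)--(v2)--(v3)--(v4)--(v5);
\draw (v0)--(v4);
\draw (v1)--(v5);
\draw (v0) .. controls (0.8,2.9) and (5,2.9) .. (v5);
\node[left] at (v0) {$v_0$};
\foreach \i in {2,4} {\node[above] at (v\i) {$v_{\i}$};}
\foreach \i in {1,3,5} {\node[below] at (v\i) {$v_{\i}$};}
\node at (0.8,0.8) {$T_1$};
\node at (1.6,0.4) {$T_2$};
\node at (2.4,0.8) {$T_3$};
\node at (3.2,0.4) {$T_4$};
\node at (2.4,1.85) {$F_1$};
\node at (-0.2,0.3) {$F_0$};
\end{tikzpicture}
\end{center}

With one variable $\alpha_e$ for each edge, the graph polynomial is $\Psi_{Z_n}=\sum_T\prod_{e\notin T}\alpha_e$, where $T$ runs through the spanning trees of $Z_n$. The period is the projective integral \cite[(1.1)]{BS}, which in the chart $\alpha_{2n}=1$ reads
\begin{equation}\label{Idef}
I_{Z_n}=\int_{(0,\infty)^{2n-1}}\frac{\dd\alpha_1\cdots\dd\alpha_{2n-1}}{\Psi_{Z_n}(\alpha_1,\ldots,\alpha_{2n-1},1)^2}\ .
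\end{equation}
Its first values are $6\zeta(3)$ \cite{CKT}, $20\zeta(5)$ \cite{CT}, $\frac{441}{8}\zeta(7)$ \cite{Kazakov} and $168\zeta(9)$ \cite{B1,Ussy}.

\begin{thm}\label{mainthm} \emph{(Brown and Schnetz \cite{BS}).} For every $n\geq3$,
\begin{equation}\label{IZ}
I_{Z_n}=4\,\frac{(2n-2)!}{n!\,(n-1)!}\Big(1-\frac{1-(-1)^n}{2^{2n-3}}\Big)\zeta(2n-3)\ .
\end{equation}
\end{thm}

The proof in \cite{BS} constructs two families of single-valued multiple polylogarithms and checks their monodromy by means of Zagier's evaluation of the numbers $\zeta(2,\ldots,2,3,2,\ldots,2)$ \cite{Zagier}. It reaches the period through the theory of graphical functions \cite{Graphical} (see also \cite{Drummond}). The shortest earlier derivation known to us is that of \cite{DIS1}, with details in \cite{DIS2}. It diagonalises an operator on functions of two points of $\R^4$, whose eigenfunctions are tensor-valued conformal three-point functions. It requires their orthogonality and completeness relations, which belong to harmonic analysis on the conformal group \cite{Dobrev}, as well as the value of a master integral over a product of two of them.

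Our strategy is to simplify the graph before evaluating it. The planar dual of $Z_n$ is a chain whose vertices are attached alternately to two fixed points, and the alternation is what prevents a direct separation of variables. We exchange this chain for one in which every vertex is attached to \emph{both} points, by edges of half the usual weight. The product of these two edges is exactly the Jacobian of elliptic coordinates, and so it disappears from the integral.

\subsection{Two families of chain integrals}
Write $|x|$ for the Euclidean norm on $\R^4$, and put
$$
a=(\tfrac12,0,0,0)\ ,\qquad p_i=(-1)^ia\ .
$$

\begin{defn}
The \emph{alternating chain} is the integral
\begin{equation}\label{Pdef}
P_n=\int\prod_{i=1}^{n-1}\frac{\dd^4x_i}{\pi^2\,|x_i-p_i|^2}\ \prod_{i=1}^{n}\frac1{|x_{i-1}-x_i|^2}\ ,\qquad x_0=p_0\ ,\quad x_n=p_n\ .
\end{equation}
For $\eps=\pm1$, the \emph{uniform chain} is the integral
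\begin{equation}\label{Jdef}
J_n(\eps)=\int\prod_{i=1}^{n}\frac{\dd^4y_i}{\pi^2\,|y_i-a|\,|y_i+a|}\ \prod_{i=0}^{n}\frac1{|y_i-y_{i+1}|^2}\ ,\qquad y_0=a\ ,\quad y_{n+1}=\eps a\ .
\end{equation}
Each variable is integrated over $\R^4$.
\end{defn}

In the following picture a solid edge stands for an inverse squared distance, and a dashed edge for an inverse distance.

\begin{center}
\begin{tikzpicture}[scale=0.9]
\coordinate (A) at (2.5,1.2);
\coordinate (B) at (2.5,-1.2);
\foreach \i in {1,...,4} {\coordinate (x\i) at (\i,0); \fill (x\i) circle (2pt);}
\fill (A) circle (2pt);
\fill (B) circle (2pt);
\draw (A)--(x1)--(x4)--(B);
\draw (x1)--(B);
\draw (x2)--(A);
\draw (x3)--(B);
\draw (x4)--(A);
\node[above] at (A) {$a$};
\node[below] at (B) {$-a$};
\node at (0.6,-1) {$P_5$};
\begin{scope}[xshift=5.5cm]
\coordinate (C) at (3,1.2);
\coordinate (D) at (3,-1.2);
\foreach \i in {1,...,5} {\coordinate (y\i) at (\i,0); \fill (y\i) circle (2pt); \draw[dashed] (C)--(y\i)--(D);}
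\fill (C) circle (2pt);
\fill (D) circle (2pt);
\draw (y1)--(y5);
\draw (y1) to[bend left=35] (C);
\draw (y5) to[bend left=35] (D);
\node[above] at (C) {$a$};
\node[below] at (D) {$-a$};
\node at (0.7,-1) {$J_5(-1)$};
\end{scope}
\end{tikzpicture}
\end{center}

The key identity, proved in \S\ref{sectexchange}, relates the two chains.

\begin{thm}\label{thmexchange}
For $n\geq3$ we have $P_n=\frac14\,J_n\big((-1)^n\big)$.
\end{thm}

Let $C_m=\frac{(2m)!}{m!\,(m+1)!}$ be the $m$-th Catalan number. In \S\ref{sectvalue} we evaluate the uniform chain.

\begin{thm}\label{thmvalue}
For $n\geq3$ and $\eps=\pm1$,
$$
J_n(\eps)=16\,C_{n-1}\sum_{k\geq1}\frac{\eps^{k-1}}{k^{2n-3}}\ .
$$
\end{thm}

Theorem \ref{mainthm} follows in \S\ref{sectfinal} from the standard equality $I_{Z_n}=P_n$, whose proof we include. Even and odd $n$ are treated together: the parity only decides at which of the points $\pm a$ the chain ends.

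\subsection{Some remarks}
The individual tools are classical. The passage to the dual graph goes back to \cite{BK}, and $P_n$ is the period of a sequential graph in the sense of \cite{Graphical}. The star-triangle relation \cite{DPP} underlies the method of uniqueness, by which Kazakov computed $I_{Z_5}$ \cite{Kazakov}. Inserting a point into an edge in order to apply this relation is a familiar step of that method, for instance for ladder diagrams \cite{BU,GK}. If $G$ is the operator with kernel $\pi^{-2}|x-y|^{-2}$ and $V$ is multiplication by $|x-p|^{-2}$, then the case we use can be written
$$
G^{1/2}\,V\,G^{1/2}=V^{1/2}\,G\,V^{1/2}\ ,
$$
which is an instance of Isaev's operator form of the relation \cite{Isaev}. The reduction from $\R^4$ to a complex variable is the starting point of \cite{Graphical,Drummond}. Elliptic coordinates are the traditional ones for problems with two centres, and our sine series play the part of the Gegenbauer expansions of \cite{CKT}. Finally, lemma \ref{lemCatalan} computes the volume of an order polytope by counting linear extensions, as in \cite{Stanley}. What we have not found in the literature is the identity of theorem \ref{thmexchange}, and the observation that it makes the zig-zag period separable.

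The function $g$ of lemma \ref{lemsine} is a multiple of the Dirichlet Green's function of a half-strip of width $\pi$. The Laplacian there has spectral values $k^2+\nu^2$, with $k\geq1$ an integer and $\nu$ real. Up to a rescaling of $\nu$, these are the denominators of the eigenvalues found in \cite{DIS1}, which thus acquire an elementary meaning. On the other hand, our argument does not produce the explicit single-valued functions of \cite{BS}, which are of independent interest.

\section{Preliminaries}

The integrands in (\ref{Idef}), (\ref{Pdef}) and (\ref{Jdef}) are non-negative. By Tonelli's theorem we may therefore integrate in any order, reading all identities in $[0,\infty]$. Convergence is not assumed; it will follow from theorem \ref{thmvalue}.

\subsection{Reminders on the star-triangle relation}

\begin{lem}\label{lemstar}
For distinct points $u,v,p\in\R^4$,
\begin{align}
\int\frac{\dd^4x}{\pi^2}\,\frac1{|x-u|^3\,|x-v|^3}&=\frac4{|u-v|^2}\ ,\label{chain}\\
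\int\frac{\dd^4x}{\pi^2}\,\frac1{|x-u|^3\,|x-p|^2\,|x-v|^3}&=\frac4{|u-p|\,|u-v|^2\,|v-p|}\ .\label{star}
\end{align}
\end{lem}

\begin{proof}
Insert $|x|^{-3}=\frac2{\sqrt\pi}\int_0^\infty \sqrt s\,e^{-s|x|^2}\dd s$ twice into the left side of (\ref{chain}) and do the Gaussian integral over $x$. With $d=|u-v|$, this gives
$$
\frac4\pi\int_0^\infty\!\!\int_0^\infty\frac{\sqrt{ss'}}{(s+s')^2}\exp\Big(-\frac{ss'\,d^2}{s+s'}\Big)\dd s\,\dd s'
=\frac4{\pi d^2}\int_0^1\frac{\dd\tau}{\sqrt{\tau(1-\tau)}}=\frac4{d^2}\ ,
$$
where we substituted $s=\lambda\tau$, $s'=\lambda(1-\tau)$ and integrated over $\lambda$.

For (\ref{star}) we may take $p=0$. The inversion $x^*=x/|x|^2$ satisfies
$$
|x^*-u^*|=\frac{|x-u|}{|x|\,|u|}\ ,\qquad \dd^4x^*=\frac{\dd^4x}{|x|^8}\ .
$$
Equation (\ref{chain}) for the points $u^*,v^*$, with integration variable $x^*$, therefore says that
$$
\int\frac{\dd^4x}{\pi^2}\,\frac{|u|^3\,|v|^3}{|x-u|^3\,|x|^2\,|x-v|^3}=\frac{4\,|u|^2\,|v|^2}{|u-v|^2}\ .\qedhere
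$$
\end{proof}

\subsection{Elliptic coordinates}
A point $y\in\R\times\R^3$ off the first coordinate axis has a unique expression
$$
y=(\re z,\ r\omega)\ ,\qquad r=\im z>0\ ,\quad \omega\in S^2\ .
$$
Then $|y-\eps a|=|z-\eps/2|$ for $\eps=\pm1$. We parametrise the upper half-plane bijectively by a half-strip:
$$
z=\tfrac12\cosh w\ ,\qquad w=t+i\theta\ ,\quad t>0\ ,\quad 0<\theta<\pi\ .
$$
The Jacobian of this map is $|\dd z/\dd w|^2=|z^2-\frac14|=|y-a|\,|y+a|$. If $\dd\omega$ is the rotation-invariant measure of total mass $1$ on $S^2$, it follows that
\begin{equation}\label{measure}
\frac{\dd^4y}{\pi^2\,|y-a|\,|y+a|}=\frac4\pi\,r^2\,\dd t\,\dd\theta\,\dd\omega\ .
\end{equation}
Primed coordinates will refer to a second point $y'$. For $t,t'>0$ let
\begin{equation}\label{hdef}
h(t,t')=e^{-|t-t'|}-e^{-t-t'}\ ,\qquad\hbox{so that}\quad 0\leq h(t,t')\leq e^{-|t-t'|}\ .
\end{equation}

\begin{lem}\label{lemsine}
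For $\eps=\pm1$ and $t\neq t'$,
\begin{align}
f_\eps(w)&:=\frac r{|y-\eps a|^2}=4\sum_{k\geq1}\eps^{k-1}\,k\,e^{-kt}\sin k\theta\ ,\label{fseries}\\
g(w,w')&:=\int_{S^2}\frac{rr'\,\dd\omega}{|y-y'|^2}=\sum_{k\geq1}\frac{h(kt,kt')}k\,\sin k\theta\,\sin k\theta'\ .\label{gseries}
\end{align}
In particular, $g$ does not depend on $\omega'$. For fixed $t,t'$ both series converge absolutely and uniformly in the angles.
\end{lem}

\begin{proof}
The function $f_\eps$ is minus the imaginary part of
$$
\frac1{z-\eps/2}=\frac{4e^{-w}}{(1-\eps e^{-w})^2}=4\sum_{k\geq1}\eps^{k-1}k\,e^{-kw}\ ,
$$
which proves (\ref{fseries}). Next, $c=\omega\cdot\omega'$ is uniformly distributed on $[-1,1]$, and $|y-y'|^2=|z-z'|^2+2rr'(1-c)$. Since $|z-z'|^2+4rr'=|z-\overline{z'}|^2$, we get
$$
g(w,w')=\frac12\int_{-1}^1\frac{rr'\,\dd c}{|z-z'|^2+2rr'(1-c)}=\frac12\log\frac{|z-\overline{z'}|}{|z-z'|}\ .
$$
By symmetry we may assume that $t>t'$. The factorisation
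$$
z-z'=\tfrac14e^w\big(1-e^{-w+w'}\big)\big(1-e^{-w-w'}\big)
$$
and the power series of the logarithm give
$$
\log|z-z'|=t-\log4-\re\sum_{k\geq1}\frac2k\,e^{-kw}\cosh kw'\ .
$$
The same formula holds with $z',w'$ replaced by their complex conjugates. Subtracting, and using $\cosh kw'-\cosh k\overline{w'}=2i\sinh kt'\sin k\theta'$, we find
$$
g(w,w')=\sum_{k\geq1}\frac2k\,e^{-kt}\sinh kt'\,\sin k\theta\,\sin k\theta'\ .
$$
This is (\ref{gseries}), because $2e^{-kt}\sinh kt'=h(kt,kt')$. The assertion on convergence follows from (\ref{hdef}).
\end{proof}

\subsection{Catalan numbers}
A Dyck word of length $2m$ consists of $m$ letters $A$ and $m$ letters $B$, arranged so that no initial segment contains more $B$'s than $A$'s. By the reflection principle there are $\binom{2m}m-\binom{2m}{m+1}=C_m$ such words. Define the non-negative function
$$
H(t_1,\ldots,t_n)=e^{-t_1}\,h(t_1,t_2)\cdots h(t_{n-1},t_n)\,e^{-t_n}\ .
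$$

\begin{lem}\label{lemCatalan}
The integral of $H$ over $(0,\infty)^n$ equals $2^{-n}C_{n-1}$.
\end{lem}

\begin{proof}
Since $h(t,t')=2\int_0^{\min(t,t')}e^{2s-t-t'}\dd s$, the integral equals
$$
2^{n-1}\int e^{-2L}\,\dd t_1\cdots\dd t_n\,\dd s_1\cdots\dd s_{n-1}\ ,\qquad L=\sum_{i=1}^nt_i-\sum_{i=1}^{n-1}s_i\ ,
$$
taken over the region $0<s_i<\min(t_i,t_{i+1})$, $1\leq i\leq n-1$. Pass to the successive partial sums
$$
B_1,\ A_1,\ B_2,\ A_2,\ \ldots,\ B_{n-1},\ A_{n-1},\ L
$$
of $t_1-s_1+t_2-s_2+\cdots+t_n$. This change of variables has Jacobian $1$. With $A_0=0$ and $B_n=L$ we have $s_i=B_i-A_i$ and $t_i=B_i-A_{i-1}$, so the region becomes
$$
0<A_1<\cdots<A_{n-1}\ ,\qquad B_1<\cdots<B_{n-1}<L\ ,\qquad A_i<B_i\quad(1\leq i\leq n-1)\ .
$$
For fixed $L$, these conditions say that the $2n-2$ points $A_i,B_i$ lie in $(0,L)$ and spell a Dyck word when read from left to right, each letter being numbered in order of appearance. Every word contributes a simplex of volume $L^{2n-2}/(2n-2)!$. The integral is therefore
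$$
2^{n-1}C_{n-1}\int_0^\infty\frac{L^{2n-2}}{(2n-2)!}\,e^{-2L}\,\dd L=2^{-n}C_{n-1}\ .\qedhere
$$
\end{proof}

\section{Proof of theorem \ref{thmexchange}}\label{sectexchange}

Use (\ref{chain}) from right to left to insert a new point $y_i$ into each of the $n$ edges along the chain (\ref{Pdef}):
$$
\frac1{|x_{i-1}-x_i|^2}=\frac14\int\frac{\dd^4y_i}{\pi^2}\,\frac1{|x_{i-1}-y_i|^3\,|y_i-x_i|^3}\ .
$$
Each of the old variables $x_1,\ldots,x_{n-1}$ now occurs in exactly three factors, and is integrated out by (\ref{star}):
$$
\int\frac{\dd^4x_i}{\pi^2}\,\frac1{|x_i-y_i|^3\,|x_i-p_i|^2\,|x_i-y_{i+1}|^3}=\frac4{|y_i-p_i|\,|y_i-y_{i+1}|^2\,|y_{i+1}-p_i|}\ .
$$
The constants multiply to $4^{-n}4^{n-1}=\frac14$, and the factors $|p_0-y_1|^{-3}$ and $|y_n-p_n|^{-3}$ remain at the two ends. Collecting terms, we obtain
$$
P_n=\frac14\int\prod_{i=1}^n\frac{\dd^4y_i}{\pi^2\,|y_i-p_{i-1}|\,|y_i-p_i|}\ \cdot\ \frac1{|p_0-y_1|^2}\ \prod_{i=1}^{n-1}\frac1{|y_i-y_{i+1}|^2}\ \cdot\ \frac1{|y_n-p_n|^2}\ .
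$$
Because the points $p_i$ alternate, $\{p_{i-1},p_i\}=\{a,-a\}$ for every $i$. As $p_0=a$ and $p_n=(-1)^na$, the last integral is $J_n((-1)^n)$. \qed

\section{Proof of theorem \ref{thmvalue}}\label{sectvalue}

Write every $y_i$ in (\ref{Jdef}) in elliptic coordinates. By (\ref{measure}) the measure supplies a factor $r_i^2$ at $y_i$, and we assign one factor $r_i$ to each of the two adjacent edges of the chain. The first and last edges become $f_1(w_1)$ and $f_\eps(w_n)$. Integrating over $\omega_1,\ldots,\omega_n$, in this order, turns the other edges into the functions $g(w_i,w_{i+1})$. Hence
$$
J_n(\eps)=\Big(\frac4\pi\Big)^n\int f_1(w_1)\,g(w_1,w_2)\cdots g(w_{n-1},w_n)\,f_\eps(w_n)\prod_{i=1}^n\dd t_i\,\dd\theta_i\ .
$$
Fix distinct $t_1,\ldots,t_n>0$; this omits only a set of measure zero. By lemma \ref{lemsine} we may insert the series (\ref{fseries}) and (\ref{gseries}) and integrate over the $\theta_i$ term by term. Each $\theta_i$ occurs in two sines, and
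$$
\frac4\pi\int_0^\pi\sin k\theta\,\sin l\theta\,\dd\theta=2\,\delta_{kl}\ ,
$$
so all the summation indices must be equal. The two ends contribute $16\,\eps^{k-1}k^2$ and the $n-1$ inner edges contribute $k^{1-n}$, whence
$$
J_n(\eps)=16\cdot2^n\int_{(0,\infty)^n}\ \sum_{k\geq1}\eps^{k-1}k^{3-n}\,H(kt_1,\ldots,kt_n)\ \dd t_1\cdots\dd t_n\ .
$$
By rescaling and lemma \ref{lemCatalan}, the integral of $H(kt_1,\ldots,kt_n)$ is $k^{-n}2^{-n}C_{n-1}$. Since $H\geq0$ and $\sum_kk^{3-2n}<\infty$ for $n\geq3$, Fubini's theorem allows us to exchange the sum and the integral. This gives $J_n(\eps)=16\,C_{n-1}\sum_{k\geq1}\eps^{k-1}k^{3-2n}$. \qed

\section{Proof of the zig-zag conjecture}\label{sectfinal}

It remains to connect the parametric integral with the alternating chain. The argument is the usual one.

\begin{lem}\label{lemdual}
For $n\geq3$ we have $I_{Z_n}=P_n$.
\end{lem}

\begin{proof}
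Draw $Z_n$ in the plane as in the introduction. Its faces are the triangles $T_i=v_{i-1}v_iv_{i+1}$, for $1\leq i\leq n-1$, and two faces $F_0,F_1$ separated by the closing edge. The rest of the boundary of $F_0$ (respectively $F_1$) is the path from $v_0$ to $v_n$ through the vertices of odd (respectively even) index. Read the index of $F_i$ modulo $2$, and put $T_0=F_0$, $T_n=F_n$. Then $v_{i-1}v_i$ separates $T_{i-1}$ from $T_i$, and $v_{i-1}v_{i+1}$ separates $T_i$ from $F_i$.

Attach the point $x_i\in\R^4$ to $T_i$ for $1\leq i\leq n-1$, the origin to $F_0$, and a point $b\in\R^4$ to $F_1$. For an edge $e$, let $Q_e$ be the squared distance between the points attached to its two sides. In particular $Q_{2n}=|b|^2$.

The complements of the spanning trees of a connected plane graph are the spanning trees of its dual. By the matrix-tree theorem, $\Psi_{Z_n}$ is therefore the determinant of the Laplacian matrix of the dual graph, with edge weights $\alpha_e$ and with the row and column of $F_0$ deleted. The quadratic form $\sum_e\alpha_eQ_e$ is the sum of four copies of the form defined by this matrix, one for each coordinate. Thus Gaussian integration gives
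$$
\frac1{\Psi_{Z_n}^2}=\int\frac{\dd^4b}{\pi^2}\prod_{i=1}^{n-1}\frac{\dd^4x_i}{\pi^2}\,\exp\Big(-\sum_e\alpha_eQ_e\Big)\ .
$$
Setting $\alpha_{2n}=1$ and integrating over the other $\alpha_e$, we obtain
$$
I_{Z_n}=\int\frac{\dd^4b}{\pi^2}\,e^{-|b|^2}\int\prod_{i=1}^{n-1}\frac{\dd^4x_i}{\pi^2}\prod_{e\neq2n}\frac1{Q_e}\ .
$$
The inner integral is (\ref{Pdef}) with the pair of points $(a,-a)$, which are at distance $1$, replaced by $(0,b)$. It is invariant under Euclidean motions of this pair, and homogeneous of degree $4(n-1)-2(2n-1)=-2$. So it equals $P_n/|b|^2$. Finally,
$$
\int\frac{\dd^4b}{\pi^2}\,\frac{e^{-|b|^2}}{|b|^2}=\int_0^\infty2\rho\,e^{-\rho^2}\dd\rho=1\ .\qedhere
$$
\end{proof}

Lemma \ref{lemdual} and theorems \ref{thmexchange} and \ref{thmvalue} together give
$$
I_{Z_n}=\frac14\,J_n\big((-1)^n\big)=4\,\frac{(2n-2)!}{n!\,(n-1)!}\sum_{k\geq1}\frac{(-1)^{n(k-1)}}{k^{2n-3}}\ .
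$$
For even $n$ the series is $\zeta(2n-3)$. For odd $n$ it alternates, and its sum is $(1-2\cdot2^{3-2n})\,\zeta(2n-3)$. In both cases we arrive at (\ref{IZ}), which proves theorem \ref{mainthm}. \qed

\end{document}
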